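\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmbb}{Theorem B'}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\begin{document}
\title[Sharp uniqueness for minimal diffeomorphisms]{Sharp integrability conditions for the uniqueness of minimal diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a minimal diffeomorphism with $L^1$ Hopf differential between conformally hyperbolic Riemannian surfaces is determined by its boundary values. This removes quasiconformality from theorems of Sagman and Sagman--\v{S}ari\'c. On the disk, we determine all pairs $(p,q)$ for which an $L^p$ condition on the Hopf differential and an $L^q$ condition on the dilatation force uniqueness. For complete metrics with curvature bounded below, $L^2$ Hopf differentials suffice. For every $p>2$, uniqueness with $L^p$ Hopf differentials fails, even for complete metrics of pinched negative curvature. This answers a problem of Sagman in the negative.
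\end{abstract}
\maketitle

\section{Introduction}
\subsection{Minimal diffeomorphisms}
We write $\D$ for the unit disk and set $\delta(z)=1-|z|^2$. The hyperbolic metric is $\rho|dz|^2$ with $\rho=4\delta^{-2}$, and $dA$ and $dA_\rho$ are the Euclidean and hyperbolic area forms. Diffeomorphisms are smooth and preserve orientation.

For $i=1,2$, let $S_i$ be a Riemann surface covered by $\D$, with a smooth conformal metric $\sigma_i$. One calls a diffeomorphism $f:(S_1,\sigma_1)\to(S_2,\sigma_2)$ \emph{minimal} when its graph is a minimal surface for $\sigma_1\oplus\sigma_2$. The induced metric makes the graph a Riemann surface $X$. The projections $h_i:X\to S_i$ are harmonic diffeomorphisms with opposite Hopf differentials $\phi$ and $-\phi$, and $f=h_2\circ h_1^{-1}$. We call $\phi$ the Hopf differential of $f$. We say that $f$ has \emph{boundary map} $\varphi$ if a lift of $f$ to $\D$ extends continuously to $\overline\D$, with boundary values a homeomorphism $\varphi$ of $\partial\D$.

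For hyperbolic metrics, existence and uniqueness are known on closed surfaces \cite{Sc}, and on the disk for quasisymmetric \cite{BS} and then arbitrary \cite{SST,Tre} boundary maps. For general metrics, Markovi\'c proved uniqueness on closed surfaces \cite{M}. The following result is due to Sagman for the disk \cite[Theorem A]{Sag}, and was recently extended to all $S_1,S_2$ by Sagman and \v{S}ari\'c \cite[Corollary 1.13]{SS}.

\begin{thm}[Sagman, Sagman--\v{S}ari\'c]\label{known}
Two quasiconformal minimal diffeomorphisms $(S_1,\sigma_1)\to(S_2,\sigma_2)$ with integrable Hopf differentials and a common boundary map are equal.
\end{thm}

Both hypotheses have been left in question. Sagman and \v{S}ari\'c note that their method weakens quasiconformality slightly, but does not appear to remove it. As for integrability, Problem A of \cite{Sag} asks for a proof of uniqueness without it when the metrics on $\D$ are complete with pinched negative curvature and $\varphi$ is quasisymmetric. Uniqueness in variable negative curvature is again recorded as open in \cite[\S1]{SS}. We settle both questions, beginning with the first.

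\begin{thma}
Two minimal diffeomorphisms $(S_1,\sigma_1)\to(S_2,\sigma_2)$ with integrable Hopf differentials and a common boundary map are equal.
\end{thma}

To go beyond $L^1$, take $S_1=S_2=\D$. For $1<p\le\infty$, we say that $\phi$ is $L^p$ if $X$ is conformally $\D$ and $|\phi|/\rho\in L^p(dA_\rho)$. For $p=1$ we mean $\int_X|\phi|<\infty$. Since $\phi$ is holomorphic, the condition weakens as $p$ grows. Let $\mu_f=f_{\bar z}/f_z$, and let $\mu_f^*(z)$ be the supremum of $|\mu_f|$ on the hyperbolic ball of radius $1$ about $z$. We say that $f$ has \emph{type $(p,q)$} if $\phi$ is $L^p$ and $\mu_f^*\in L^q(dA_\rho)$. The second condition is empty for $q=\infty$, so Theorem A concerns type $(1,\infty)$.

\begin{thmb}
Let $p,q\in[1,\infty]$ satisfy $\frac1p+\frac1q\ge1$. For any conformal metrics $\sigma_1,\sigma_2$ on $\D$, there is at most one minimal diffeomorphism $(\D,\sigma_1)\to(\D,\sigma_2)$ of type $(p,q)$ with a given boundary map.
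\end{thmb}

Under a mild geometric assumption, no hypothesis on the dilatation is needed.

\begin{thmbb}
Let $\sigma_1,\sigma_2$ be complete conformal metrics on $\D$ with curvature bounded below. There is at most one minimal diffeomorphism $(\D,\sigma_1)\to(\D,\sigma_2)$ with $L^2$ Hopf differential and a given boundary map.
\end{thmbb}

For hyperbolic metrics, square-integrability is tied to Weil--Petersson boundary maps \cite{DMSST}. None of the exponents above can be improved.

\begin{thmc}
Let $p,q\in[1,\infty]$ satisfy $\frac1p+\frac1q<1$. There are negatively curved conformal metrics $\sigma_1,\sigma_2$ on $\D$ and two distinct quasiconformal minimal diffeomorphisms $(\D,\sigma_1)\to(\D,\sigma_2)$ of type $(p,q)$ whose boundary map is the identity. If $p,q>2$, the metrics can be chosen complete and with pinched negative curvature.
\end{thmc}

Thus $L^1$ in Theorem A, and $L^2$ in Theorem B', cannot be replaced by $L^p$ for any larger $p$. In particular, the statement proposed in \cite[Problem A]{Sag} is false. The earlier example of non-uniqueness \cite[Example A]{Sag} uses an incomplete flat metric and a Hopf differential that is not even $L^\infty$.

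\subsection{The new main inequality}
For a quadratic differential $\phi$ on $X$ and a diffeomorphism $F:X\to Y$ of Riemann surfaces, define the area density
\[
E(\phi,F)=2\,\frac{|\phi||\mu_F|^2-\re(\phi\mu_F)}{1-|\mu_F|^2}.
\]
Markovi\'c's new main inequality \cite{M} for a pair $F_1,F_2:X\to Y$ reads
\begin{equation}\label{nmi}
\int_X E(\phi,F_1)+\int_X E(-\phi,F_2)\ge0.
\end{equation}
By \cite[Theorem B]{Sag}, it holds when $\phi$ is holomorphic and integrable on $\D$ and $F_1,F_2$ are quasiconformal self-maps of $\D$ that agree on $\partial\D$. Theorem 1.8 of \cite{SS} allows general surfaces and locally quasiconformal maps, but the lifts must still extend to the conformal boundary of the universal cover $\tilde X$.

Without quasiconformality, we do not know that the lifts $\tilde h_i:\tilde X\to\D$ extend to that boundary, so we use a different one. If $f$ has a boundary map, then $\tilde h_1$ and $\tilde h_2$ pull $\overline\D$ back to the same compactification of $\tilde X$. We denote its boundary circle by $\partial_f\tilde X$.

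\begin{thmd}
Let $f$ be a minimal diffeomorphism that has a boundary map, with graph $X$ and integrable Hopf differential $\phi$. Let $F_1,F_2:X\to Y$ be diffeomorphisms with lifts such that $\tilde F_2^{-1}\circ\tilde F_1$ extends continuously by the identity to $\partial_f\tilde X$. Then \eqref{nmi} holds, where the integrals may be $+\infty$.
\end{thmd}

\subsection{Outline of the argument}
\subsubsection{Theorems A, B and D}
As in \cite{MM,M,Sag}, uniqueness comes from applying a main inequality twice, with the two maps exchanged. The idea of proving \eqref{nmi} by comparing areas in a product of two leaf spaces is from \cite{Sag,SS}. Our observation is that this comparison only requires almost every crossing of a vertical and a horizontal trajectory to be detected by their endpoints on $\partial_f\tilde X$. The vertical foliation has finite Dirichlet integral on $S_1$, and the horizontal foliation has finite Dirichlet integral on $S_2$. We can therefore run the classical length--area argument (compare \cite{St}) for each foliation in its own factor, and compare the results using $\varphi$.

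\subsubsection{Theorem C}
The identity is minimal for every pair of conformal metrics $e_1,e_2$ on $\D$. Its infinitesimal deformations with fixed boundary values form the kernel of a Toeplitz operator with symbol $1/e_1+1/e_2$. Negative curvature allows each $1/e_i$ to concentrate on a discrete set of density below $1$, so the sum can concentrate on a set of density between $1$ and $2$. In the language of Seip \cite{Se1,Se2}, such a set can be interpolating for the domain of the operator and sampling for the predual of its target. The operator is then onto but not injective, and a vector in its kernel can be integrated using the Bers embedding.

\subsection{Future perspectives}
We prove nothing about existence. Our construction also gives no control on the pinching constants, and we do not know whether uniqueness for quasisymmetric boundary maps holds when both curvatures are close to $-1$.

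\section{Harmonic maps}
\subsection{Harmonic diffeomorphisms}
For a diffeomorphism $h:X\to(S,\sigma)$, write in a holomorphic coordinate
\begin{equation}\label{pull}
h^*\sigma=H|dz+\mu_h\,d\bar z|^2=e|dz|^2+\phi\,dz^2+\bar\phi\,d\bar z^2,
\qquad e=H(1+|\mu_h|^2),\quad \phi=H\bar\mu_h .
\end{equation}
Then $\phi$ is the Hopf differential, and $e>2|\phi|$. Since $dh$ is invertible, $h$ is harmonic if and only if $\phi$ is holomorphic. Hence two diffeomorphisms $h_i:X\to(S_i,\sigma_i)$ with opposite holomorphic Hopf differentials always give a minimal diffeomorphism $h_2\circ h_1^{-1}$.

Let $\phi$ be holomorphic. Off its zeros there are natural coordinates $w=u+iv$ with $\phi=dw^2$. The tensor $\tau(\phi)=\frac12\big(|\phi||dz|^2+\re(\phi\,dz^2)\big)$ equals $du^2$, and $\tau(-\phi)=dv^2$. By \eqref{pull},
\begin{equation}\label{split}
h^*\sigma=\beta+4\tau(\phi),\qquad \beta=(e-2|\phi|)|dz|^2>0 .
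\end{equation}

For a symmetric $2$-tensor $\tau$ on $X$, let $\tr\tau=(\tau_{xx}+\tau_{yy})\,dx\,dy$. Let $\tr_F\tau$ be the same density computed in the conformal structure pulled back by $F:X\to Y$. Thus $\tr_F\tau(\phi)$ is the pullback of the Dirichlet density $|\nabla(u\circ F^{-1})|^2$. The chain rule gives the Reich--Strebel identities
\begin{equation}\label{rs}
\tr\tau(\phi)=|\phi|,\qquad \tr_F\tau(\phi)=|\phi|+E(\phi,F),\qquad
\tr_F\beta=\frac{1+|\mu_F|^2}{1-|\mu_F|^2}\tr\beta .
\end{equation}
In particular $E(\phi,F)\ge-|\phi|$. If $\phi$ is the Hopf differential of $h$, then $\phi\mu_h=|\phi||\mu_h|$, so $E(\phi,h)\le 0$ and
\begin{equation}\label{dir}
\tr_h\tau(\phi)\le|\phi|.
\end{equation}

The next lemma is a pointwise form of the energy comparison in \cite{M,Sag}.

\begin{lem}\label{pointwise}
Let $h:X\to(S,\sigma)$ and $g:Y\to(S,\sigma)$ be harmonic diffeomorphisms with Hopf differentials $\phi$ and $\psi$, and let $F=g^{-1}\circ h$. Then
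\[
E(\phi,F)+F^*E(\psi,F^{-1})\le0,
\]
with strict inequality wherever $\mu_F\ne0$.
\end{lem}
\begin{proof}
Pulling back \eqref{split} for $g$ by $F$ gives $\beta+4\tau(\phi)=\beta'+4F^*\tau(\psi)$, where $\beta'$ is positive and conformal for the structure pulled back from $Y$. Apply $\tr_F-\tr$ to this identity. By \eqref{rs},
\[
4\big(E(\phi,F)+F^*E(\psi,F^{-1})\big)=-\frac{2|\mu_F|^2}{1-|\mu_F|^2}\,(\tr\beta+\tr_F\beta').\qedhere
\]
\end{proof}

\subsection{Trajectories}
Let $\phi\not\equiv0$ be holomorphic on a simply connected open Riemann surface $\tilde X$, with zero set $Z$. The vertical and horizontal trajectories are the leaves in $\tilde X\setminus Z$ of $du=0$ and $dv=0$. All but countably many are \emph{regular}, meaning that neither end converges to a zero. By a \emph{transversal} we mean a path in $\tilde X\setminus Z$, piecewise straight in natural coordinates, along which $u$ is locally strictly monotone. We need the following standard facts (see \cite[\S14]{St} and \cite[Expos\'e 5]{FLP}), which also hold with $u$ and $v$ exchanged.

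\begin{lem}\label{once}
A transversal meets each vertical trajectory at most once. In particular it is injective, and a horizontal and a vertical trajectory meet at most once. Regular trajectories are properly embedded lines.
\end{lem}
\begin{proof}
A second meeting would produce a Jordan curve consisting of a transversal and at most one vertical arc. By the Poincar\'e--Hopf formula, such a curve encloses singularities of positive total index, as does a closed trajectory. But zeros have negative index. If an end of a regular trajectory accumulated in $\tilde X$, it would accumulate at a point outside $Z$, and would cross a short horizontal segment twice.
\end{proof}

\section{Proofs}
\subsection{Endpoints of trajectories}\label{ends}
Let $f,X,\phi$ be as in Theorem D, with $\phi\not\equiv0$, and lift $\phi$ to $\tilde X$. To study vertical trajectories, we identify $\tilde X\cup\partial_f\tilde X$ with $\overline\D$ by $\tilde h_1$. The deck group $\Gamma$ then acts as a torsion-free Fuchsian group, so stabilizers of boundary points are cyclic. By \eqref{dir}, on any Borel set $\Omega\subset\D$ that projects injectively to $S_1$,
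\begin{equation}\label{finite}
\int_\Omega|\nabla u|^2\,dA\le\int_X|\phi|<\infty .
\end{equation}
Everything we prove for vertical trajectories holds for horizontal ones, by using $\tilde h_2$ and $-\phi$ instead.

Fix a relatively compact rectangle $R=I\times J\subset\tilde X\setminus Z$ in natural coordinates, containing the origin, whose $\Gamma$-translates are disjoint. Countably many such rectangles cover $\tilde X\setminus Z$. We carry the coordinates of $R$ to each translate $\gamma R$. For $\alpha=(a,\pm)\in I\times\{\pm\}$, let $\ell_\alpha$ be the open vertical ray leaving $(a,0)$ upward or downward. We ignore the countably many trajectories that are not regular.

If $\ell_\alpha$ meets a translate of $I\times\{0\}$, let $\theta(\alpha)\in I\times\{\pm\}$ record the position and direction of the first meeting. The partially defined map $\theta$ is an injective piecewise isometry, so it preserves Lebesgue measure. We call $\alpha$ and its ray
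\begin{itemize}
\item \emph{escaping} if $\theta^k(\alpha)$ is undefined for some $k$;
\item \emph{periodic} if $\theta^k(\alpha)=\alpha$ for some $k\geq 1$;
\item \emph{recurrent} if the forward orbit of $\alpha$ accumulates at $\alpha$ from both sides.
\end{itemize}
When $\Gamma$ is trivial every ray escapes, and Lemmas \ref{tri} and \ref{rec} can be skipped.

\begin{lem}\label{tri}
Almost every $\alpha$ is escaping, periodic or recurrent.
\end{lem}
\begin{proof}
Fix $\eta>0$. Consider the points $(a,+)$ that are neither escaping nor periodic and whose forward orbit avoids $(a,a+\eta)\times\{+\}$. By symmetry, it suffices to show that they form a null set. Otherwise, take a subset $N$ of positive measure and diameter less than $\eta$. The points of $N$ that never return to $N$ form a set whose iterates are disjoint and of equal measure, so this set is null. The first return map $\theta_N$ is therefore a measure-preserving bijection of $N$ modulo null sets, and $\int_N\theta_N(a)\,da=\int_Na\,da$. But $\theta_N(a)<a$ by the choice of $N$.
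\end{proof}

\begin{lem}\label{esc}
Almost every escaping ray converges to a point of $\partial_f\tilde X$. For each $\xi\in\partial_f\tilde X$, the escaping rays that converge to $\xi$ form a null set.
\end{lem}
\begin{proof}
Let $N$ be the set where $\theta$ is undefined. Each escaping ray $\ell_\alpha$ ends with a $\Gamma$-translate of $\ell_{\theta^k(\alpha)}$, where $\theta^k(\alpha)\in N$. Since $\theta$ preserves measure and $\Gamma$ is countable, it is enough to treat $\alpha\in N$.

The set $\Omega=\bigcup_{\alpha\in N}\ell_\alpha$ projects injectively to $S_1$. Indeed, suppose that $\gamma\ell_\alpha$ meets $\ell_{\alpha'}$ with $\alpha,\alpha'\in N$. These rays lie on one trajectory and neither contains the initial point of the other, so they coincide and $\gamma=1$.

By Lemma \ref{once}, $u$ extends from $R$ to a single-valued submersion on the union of the vertical trajectories that meet $R$. For Borel $\varrho\ge0$, the coarea formula and \eqref{finite} give
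\[
\int_N\Big(\int_{\ell_\alpha}\varrho\,|dz|\Big)d\alpha=\int_\Omega\varrho\,|\nabla u|\,dA
\le\Big(\int_\D\varrho^2\,dA\Big)^{1/2}\Big(\int_X|\phi|\Big)^{1/2}.
\]
With $\varrho=1$, we see that almost every ray has finite Euclidean length. Being proper, it converges to a point of the circle. For the second claim, take $\varrho(z)=\big(|z-\xi|\log\frac4{|z-\xi|}\big)^{-1}$. This function is square-integrable on $\D$, and its integral along any path converging to $\xi$ is infinite.
\end{proof}

\begin{lem}\label{rec}
If $\alpha=(a,\pm)$ is recurrent, then $\ell_\alpha$ converges to a point $\xi\in\partial_f\tilde X$. Neither end of a regular horizontal trajectory through a point $x=(a,b)\in R$ converges to $\xi$.
\end{lem}
\begin{proof}
By symmetry, we may take $\alpha=(a,+)$ and consider only the rightward ray $m^+$ of the horizontal trajectory $m$ through $x$. Let $\ell^+$ be the upward ray from $x$.

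The ray $\ell_\alpha$ passes upward through some $\gamma(a',0)$ with $a'<a$, and $\gamma\ne1$ by Lemma \ref{once}. For small $\eta>0$, join $(a,0)$ to $\gamma(a'+\eta,-\eta)$ by a straight segment in a thin flat strip along $\ell_\alpha$. Continue in $\gamma R$ by the straight segment to $\gamma(a,0)$. The $\langle\gamma\rangle$-translates of this path form a curve $c$ along which $u$ and $v$, continued along $c$, both strictly increase. By Lemma \ref{once}, $c$ is a properly embedded line that meets each trajectory at most once. As the orbit of $\alpha$ accumulates at $\alpha$ from the left, $\ell^+$ crosses translates of the second segment infinitely often. Hence it crosses infinitely many distinct translates $c_n$ of $c$.

The Euclidean diameters of the $c_n$ tend to zero. To see this, note that they leave every compact set, because $c/\langle\gamma\rangle$ is compact. Each stays within a fixed hyperbolic distance of a translate of the axis of $\gamma$ or, for parabolic $\gamma$, of a $\gamma$-invariant horocycle. In the parabolic case, discreteness prevents the origin from lying arbitrarily deep inside these horocycles. In both cases the translates shrink.

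For large $n$, then, $c_n$ cuts off a region $U_n\not\ni x$ whose diameter tends to zero. The ray $\ell^+$ enters $U_n$ and never leaves, so it converges to a boundary point $\xi\in\bigcap\overline{U_n}$. Since $\langle\gamma\rangle$ has finite index in the stabilizer of each of its fixed points, $\xi$ is an endpoint of only finitely many $c_n$. So for large $n$, $U_n$ contains all points of $\D$ near $\xi$.

If $m^+$ converged to $\xi$, it would cross such a $c_n$ at a point $y$. This is the only point where $c_n$ meets $m$. Hence $\ell^+$ meets the half of $c_n$ that leaves $y$ upward, and therefore to the right. Following $m^+$ from $x$ to $y$, and then this half of $c_n$, gives a transversal that meets the vertical trajectory through $x$ twice. This contradicts Lemma \ref{once}.
\end{proof}

\begin{prop}\label{cross}
For almost every $x\in\tilde X$, the vertical trajectory $\ell$ and the horizontal trajectory $m$ through $x$ each have two distinct endpoints on $\partial_f\tilde X$, and every path in $\tilde X$ with the same endpoints as $\ell$ meets $m$.
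\end{prop}
\begin{proof}
We work in $R$. A periodic ray lies on a trajectory preserved by some $\gamma\ne1$, and converges to a fixed point of $\gamma$. By the three lemmas, all four rays from $x=(a,b)$ therefore converge for almost every $x$. The vertical endpoints are measurable functions of $a$, and the horizontal endpoints are measurable functions of $b$.

We claim that for almost every $x$, no vertical ray from $x$ shares its endpoint with a horizontal one. If one of the two rays is recurrent, this is Lemma \ref{rec}. If one is escaping, it follows from Lemma \ref{esc} and Fubini's theorem. If both are periodic and have a common endpoint, then, its stabilizer being cyclic, some $\gamma\neq1$ preserves both $\ell$ and $m$. It then fixes $\ell\cap m=\{x\}$, which is impossible.

The line $m$ divides $\tilde X$ into two sides. Since $\ell$ crosses $m$ exactly once, its two ends lie on different sides. Neither endpoint of $\ell$ is in the closure of $m$, so each has a neighborhood that meets only one side. The endpoints of $\ell$ are thus distinct, and any path between them meets $m$. The endpoints of $m$ are distinct by symmetry.
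\end{proof}

\subsection{Proof of the new main inequality}
\begin{proof}[Proof of Theorem D]
We may assume $\phi\not\equiv0$. The map $\tilde F=\tilde F_2^{-1}\circ\tilde F_1$ normalizes $\Gamma$ and is the identity on $\partial_f\tilde X$, where $\Gamma$ acts faithfully. So $\tilde F$ commutes with $\Gamma$, and $\tilde F_1,\tilde F_2$ induce the same identification of deck groups.

Let $U$ be the set of $y\in\tilde Y$ such that the vertical trajectory through $\tilde F_1^{-1}(y)$ and the horizontal trajectory through $\tilde F_2^{-1}(y)$ exist and meet. Let $\Pi(y)\in\tilde X\setminus Z$ be their unique common point. Continue a natural coordinate at $\Pi(y)$ along thin strips around the two trajectory arcs. This shows that $U$ is open and that locally
\[
\Pi=(u\circ\tilde F_1^{-1},\ v\circ\tilde F_2^{-1}).
\]
Thus $\Pi$ is smooth, and by equivariance it descends to a map $U/\Gamma\to X$.

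Let $x,\ell,m$ be as in Proposition \ref{cross}. The path $\tilde F(\ell)$ has the same endpoints as $\ell$, so it meets $m$. Equivalently, there is a point $y\in\tilde F_1(\ell)\cap\tilde F_2(m)$, and $\Pi(y)=x$. The image of $\Pi$ therefore has full measure. By the area formula and \eqref{rs},
\begin{align*}
2\int_X|\phi|&\le2\int_{U/\Gamma}\big|d(u\circ F_1^{-1})\wedge d(v\circ F_2^{-1})\big|
\le\int_Y|\nabla(u\circ F_1^{-1})|^2+|\nabla(v\circ F_2^{-1})|^2\\
&=2\int_X|\phi|+\int_XE(\phi,F_1)+\int_XE(-\phi,F_2).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of uniqueness}
Let $f=h_2\circ h_1^{-1}$ and $g=g_2\circ g_1^{-1}$ be minimal diffeomorphisms with a common boundary map, with graphs $X,Y$ and Hopf differentials $\phi,\psi$. Set $F_i=g_i^{-1}\circ h_i$ and $F=F_2^{-1}\circ F_1$. Then $h_1\circ F\circ h_1^{-1}=f^{-1}\circ g$, so we must show that $F$ is the identity.

\begin{proof}[Proof of Theorem A]
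Choose lifts compatible with the common boundary map. Then $\tilde F$ extends by the identity to $\partial_f\tilde X$, and likewise $\tilde F_2\circ\tilde F_1^{-1}$ extends by the identity to $\partial_g\tilde Y$. Apply Theorem D to $(\phi,F_1,F_2)$ and to $(\psi,F_1^{-1},F_2^{-1})$. All four densities are bounded below by integrable ones, so we may add the two inequalities:
\begin{equation}\label{sum}
\int_X\big(E(\phi,F_1)+F_1^*E(\psi,F_1^{-1})\big)+\int_X\big(E(-\phi,F_2)+F_2^*E(-\psi,F_2^{-1})\big)\ge0 .
\end{equation}
By Lemma \ref{pointwise}, $F_1$ and $F_2$ are conformal. Hence $F_i^*\psi=\phi$, and $F$ is an automorphism of $X$ that preserves $\phi$. If $\phi\equiv0$, then $f$ and $g$ lift to M\"obius maps with the same boundary values, and we are done. Assume $\phi\not\equiv0$.

Suppose that $F$ has finite order. A power of $\tilde F$ then lies in $\Gamma$ and fixes $\partial_f\tilde X$ pointwise, so it is trivial. Extending $\tilde h_1\circ\tilde F\circ\tilde h_1^{-1}$ by the identity gives a periodic homeomorphism of $\C$. By Newman's theorem \cite{N}, a periodic homeomorphism of a connected manifold that is the identity on a non-empty open set is trivial. So $F$ is the identity.

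It remains to exclude infinite order. The surface $X$ is not a sphere or a torus, and $\C$ and $\C^*$ carry no non-zero integrable holomorphic quadratic differentials. So $X$ is hyperbolic. Since $\tilde F\ne1$ centralizes $\Gamma$, the surface $X$ is a disk, a punctured disk or an annulus. In the first case $F$ is elliptic, as it preserves the finite measure $|\phi|$. So in every case $F$ is an irrational rotation in a suitable coordinate. This forces $\phi=c\,z^{-2}dz^2$, and integrability forces $X$ to be an annulus.

Now $\tilde X$ is a strip and $\tilde F$ is a non-trivial translation. One of the two foliations consists of parallel cross-cuts of the strip, and all of its rays are escaping. By Proposition \ref{cross}, one such cross-cut $\ell$ has two distinct endpoints on $\partial_f\tilde X$. The disjoint cross-cut $\tilde F(\ell)$ has the same endpoints. Every ray between the two must then converge to one of these two points, contradicting Lemma \ref{esc}.
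\end{proof}

\subsection{Uniqueness beyond $L^1$}
For $q<\infty$, let $\mathcal G^q$ be the set of diffeomorphisms $F$ of $\D$ with $\mu_F^*\in L^q(dA_\rho)$.

\begin{lem}\label{group}
$\mathcal G^q$ is a group of quasiconformal maps. A minimal diffeomorphism $f$ of $\D$ lies in $\mathcal G^q$ if and only if $X\cong\D$ and $h_1,h_2\in\mathcal G^q$.
\end{lem}
\begin{proof}
Cover $\D$ by the hyperbolic unit balls $B_j$ about the points of a maximal $1$-separated set. Then $F\in\mathcal G^q$ if and only if $k=|\mu_F|$ satisfies $\sum_j\sup_{B_j}k^q<\infty$. In that case the continuous function $|\mu_F|<1$ tends to $0$ at $\partial\D$, so $F$ is quasiconformal. Quasiconformal self-maps of $\D$ are hyperbolic quasi-isometries, so precomposing $k$ with one preserves the summability condition. The group property now follows from $|\mu_{F^{-1}}|\circ F=|\mu_F|$ and $|\mu_{F'\circ F}|\le|\mu_{F'}|\circ F+|\mu_F|$.

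By \eqref{split}, $h_1$ and $h_2$ stretch most in perpendicular directions. So the pointwise dilatations satisfy $K_f\circ h_1=K_{h_1}K_{h_2}$, and $|\mu_{h_i}|\le|\mu_f|\circ h_1$. If $f\in\mathcal G^q$, it follows that each $h_i$ is quasiconformal, that $X\cong\D$, and that $h_i\in\mathcal G^q$. The converse is the group property.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A we may assume $p>1$. As $\mu_f^*,\mu_g^*\le1$, we may increase $q$ until $\frac1p+\frac1q=1$, and then $q<\infty$. By Lemma \ref{group}, we can take $X=Y=\D$, and the maps $F_i^{\pm1}$ lie in $\mathcal G^q$. Also $F_1=F_2$ on $\partial\D$. By H\"older's inequality, all densities in \eqref{sum} are integrable.

Let $r_n\uparrow1$ and $\phi_n(z)=r_n^2\phi(r_nz)$. These differentials are integrable, so \eqref{nmi} holds for them by \cite[Theorem B]{Sag}. They converge to $\phi$ locally uniformly, and $\phi_n/\rho$ is bounded in $L^p(dA_\rho)$. For compact $K\subset\D$,
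\[
\int_\D|E(\pm\phi,F_i)-E(\pm\phi_n,F_i)|\le C\int_K|\phi-\phi_n|+C\Big(\int_{\D\setminus K}|\mu_{F_i}|^q\,dA_\rho\Big)^{1/q},
\]
with $C$ independent of $n$ and $K$. Hence \eqref{nmi} holds for $(\phi,F_1,F_2)$, and in the same way for $(\psi,F_1^{-1},F_2^{-1})$. This gives \eqref{sum}, so $F_1$ and $F_2$ are M\"obius maps by Lemma \ref{pointwise}. They agree on $\partial\D$, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Theorem B']
Let the curvatures be at least $-b<0$, and let $f$ have $L^2$ Hopf differential $\phi$ on $X=\D$. As in \cite{Wan}, consider the metric $H_i|dz|^2$ attached to $h_i$ by \eqref{pull}. It is complete, since $h_i^*\sigma_i\le4H_i|dz|^2$. By the Bochner formula, its curvature is $1-|\mu_{h_i}|^2$ times that of $h_i^*\sigma_i$, hence at least $-b$.

Yau's Schwarz lemma \cite{Y} says that a complete conformal metric on $\D$ with curvature at least $-b$ dominates $b^{-1}\rho|dz|^2$. Therefore $|\mu_{h_i}|=|\phi|/H_i\le b|\phi|/\rho$. By the mean value inequality, $\mu_{h_i}^*(z)^2$ is at most a constant times the integral of $(|\phi|/\rho)^2\,dA_\rho$ over the hyperbolic ball of radius $2$ about $z$. Integrating in $z$ gives $h_i\in\mathcal G^2$. So $f$ has type $(2,2)$ by Lemma \ref{group}, and Theorem B applies.
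\end{proof}

\section{Counterexamples}
We now prove Theorem C. Choose $r>\frac1p$ and $t>\frac1q$ with $r+t<1$, taking $r=t$ if $p,q>2$. Put $s=r-t$, and choose a rational number $D=m/n$, with $m,n\ge 1$, such that
\begin{equation}\label{D}
1+t<D<2-r.
\end{equation}
Let $\Sigma=\D/\Gamma$ be a closed hyperbolic surface of genus $n+1$, so of area $4\pi n$. We identify functions and measures on $\Sigma$ with their lifts to $\D$. Let $Q_r$ be the Banach space of holomorphic functions on $\D$ with finite norm $\sup\delta^{2-r}|\phi|$, and define $Q_t$ likewise.

We will repeatedly use the following estimate. If $\nu$ is a finite positive measure on $\Sigma$ and $1<\alpha<\beta$, then
\begin{equation}\label{FR}
\int_\D\frac{\delta(w)^\alpha}{|1-\bar wz|^\beta}\,d\nu(w)\le C\,\nu(\Sigma)\,\delta(z)^{\alpha-\beta},
\end{equation}
with $C$ independent of $\nu$ and $z$. For $\nu=dA_\rho$ this is \cite[Theorem 1.7]{HKZ}. The general case follows because the integrand varies by a bounded factor on each translate of a compact fundamental domain.

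\subsection{A Toeplitz operator with a kernel}
For $\nu$ as above and $\phi\in Q_r$, define
\[
T_\nu\phi(z)=\int_\D\frac{\phi(w)\,\delta(w)^{4-s}}{(1-\bar wz)^4}\,d\nu(w).
\]

\begin{lem}\label{cont}
The operator $T_\nu:Q_r\to Q_t$ is bounded. If $\nu_j\to\nu$ weakly on $\Sigma$, then $T_{\nu_j}\to T_\nu$ in operator norm.
\end{lem}
\begin{proof}
Let $\|\phi\|\le1$ and $z\in\D$, and call the integrand $k(w)$. By the Cauchy estimates and the inequality $\delta(w)\le2|1-\bar wz|$, both $k$ and its hyperbolic gradient are bounded by $C\delta(w)^{2+t}|1-\bar wz|^{-4}$. By \eqref{FR} for point masses, the functions
\[
\Theta_{\phi,z}=\delta(z)^{2-t}\sum_{\gamma\in\Gamma}k\circ\gamma
\]
form a bounded subset of $C^1(\Sigma)$, and hence a precompact subset of $C^0(\Sigma)$. Both claims follow, since $\delta(z)^{2-t}T_\nu\phi(z)=\int_\Sigma\Theta_{\phi,z}\,d\nu$ and weak convergence is uniform on compact sets of test functions.
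\end{proof}

Choose disjoint sets $P_1,P_2\subset\Sigma$ of $m$ points each, and let $\Lambda\subset\D$ be the preimage of $P_1\cup P_2$. Write $[x]$ for the unit mass at $x$, and $\Delta_\rho$ for the hyperbolic Laplacian. Since $4\pi m=D\cdot4\pi n$, we can solve
\[
\Delta_\rho\log W_i=4\pi\sum_{x\in P_i}[x]-D
\]
on $\Sigma$. The function $W_i$ is smooth and is positive off $P_i$. In a coordinate $w$ centered at a point of $P_i$, it is $|w|^2$ times a positive smooth function. Because $\Delta_\rho\log\delta=-1$, there is a holomorphic function $G$ on $\D$, with simple zeros exactly on $\Lambda$, such that
\[
|G|=\delta^{-D}\sqrt{W_1W_2}.
\]
The factor $\sqrt{W_1W_2}$ is bounded and comparable to the hyperbolic distance to $\Lambda$. So for $\lambda\in\Lambda$, the number $|G'(\lambda)|$ is comparable to $\delta(\lambda)^{-D-1}$, and $|G(z)|\le C\delta(z)^{-D}\big|\frac{z-\lambda}{1-\bar\lambda z}\big|$. It follows that
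\begin{equation}\label{L}
L_\lambda(z)=\frac{G(z)}{G'(\lambda)(z-\lambda)}\qquad\text{satisfies}\qquad
|L_\lambda(z)|\le\frac{C\,\delta(\lambda)^{D+1}}{\delta(z)^{D}\,|1-\bar\lambda z|}.
\end{equation}
The next proof uses Lagrange-type series, in the manner of \cite{Se1}.

\begin{prop}\label{atomic}
Let $\nu_0=\sum_{x\in P_1\cup P_2}c_x[x]$ with all $c_x>0$. Then $T_{\nu_0}:Q_r\to Q_t$ is onto, and $G$ lies in its kernel.
\end{prop}
\begin{proof}
We have
\[
T_{\nu_0}\phi(z)=\sum_{\lambda\in\Lambda}\frac{c_\lambda\,\delta(\lambda)^{4-s}\phi(\lambda)}{(1-\bar\lambda z)^4}.
\]
Since $D<2-r$, the function $G$ belongs to $Q_r$, and so to the kernel. Surjectivity takes three steps.

\emph{Step 1. Every bounded holomorphic $k$ on $\D$ satisfies $k(w)=\sum_\lambda k(\lambda)L_\lambda(w)$.}
The series converges absolutely by \eqref{L} and \eqref{FR}, and the identity is clear on $\Lambda$. Fix $w\notin\Lambda$. Take a cutoff $0\le\chi\le1$ equal to $1$ on $\{\delta\ge2\eta\}$ and to $0$ on $\{\delta\le\eta\}$, with $|\nabla\chi|\le C/\eta$. For small $\eta$, the Cauchy--Pompeiu formula applied to $\chi k/G$ gives
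\[
\frac{k(w)}{G(w)}=\sum_\lambda\frac{\chi(\lambda)k(\lambda)}{G'(\lambda)(w-\lambda)}
+\frac1\pi\int_\D\frac{k(\zeta)\,\chi_{\bar\zeta}(\zeta)}{G(\zeta)(w-\zeta)}\,dA(\zeta).
\]
The ring $\{\eta<\delta<2\eta\}$ meets $O(1/\eta)$ fundamental domains, and $(W_1W_2)^{-1/2}$ is integrable on $\Sigma$. So the integral of $|G|^{-1}dA$ over the ring is $O(\eta^{D+1})$, and the last term is $O(\eta^D)$. Let $\eta\to0$.

\emph{Step 2. Every $\psi\in Q_t$ equals $\sum_\lambda d_\lambda(1-\bar\lambda z)^{-4}$ for some $d_\lambda=O(\delta(\lambda)^{2+t})$.}
Apply Step 1 to $k(\zeta)=\delta(w)(1-\bar w\zeta)^{-1}(1-\bar z\zeta)^{-4}$ at the point $w$, and conjugate:
\[
\frac1{(1-\bar wz)^4}=\sum_\lambda\frac1{(1-\bar\lambda z)^4}\cdot\frac{\delta(w)\overline{L_\lambda(w)}}{1-\bar\lambda w}.
\]
Insert this in the reproducing formula $\psi(z)=\frac3\pi\int_\D\psi(w)\delta(w)^2(1-\bar wz)^{-4}dA(w)$. We obtain the expansion with
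\[
d_\lambda=\frac3\pi\int_\D\frac{\psi(w)\delta(w)^3\overline{L_\lambda(w)}}{1-\bar\lambda w}\,dA(w).
\]
By \eqref{D}, $1<3+t-D<2$. So by \eqref{L} and \eqref{FR}, the integral of the absolute value is at most
\[
C\delta(\lambda)^{D+1}\int_\D\frac{\delta(w)^{3+t-D}}{|1-\bar\lambda w|^2}\,dA_\rho(w)\le C'\delta(\lambda)^{2+t}.
\]
This bound is summable over $\Lambda$, which also justifies exchanging the sum and the integral.

\emph{Step 3. Interpolation.}
Set $b_\lambda=d_\lambda/(c_\lambda\delta(\lambda)^{4-s})$, so that $b_\lambda=O(\delta(\lambda)^{r-2})$, and define
\[
\phi(z)=\sum_\lambda b_\lambda L_\lambda(z)\frac{\delta(\lambda)}{1-\bar\lambda z}.
\]
By \eqref{D}, $1<r+D<2$. So the series converges locally uniformly, and
\[
|\phi(z)|\le C\delta(z)^{-D}\sum_\lambda\frac{\delta(\lambda)^{r+D}}{|1-\bar\lambda z|^2}\le C'\delta(z)^{r-2}.
\]
Thus $\phi\in Q_r$ and $\phi(\lambda)=b_\lambda$, which means that $T_{\nu_0}\phi=\psi$.
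\end{proof}

\subsection{The metrics}
For $0<\epsilon<1$, define smooth positive functions
\[
a_i=\frac1{|\log\epsilon|\,(W_i+\epsilon)}\ \text{ on }\Sigma,\qquad e_i=\frac{\delta^s\rho}{a_i}\ \text{ on }\D,
\]
and let $\nu_\epsilon=(a_1+a_2)\,dA_\rho$.

\begin{lem}\label{onto}
For small $\epsilon$, the operator $T_{\nu_\epsilon}:Q_r\to Q_t$ is onto and not injective.
\end{lem}
\begin{proof}
As $\epsilon\to0$, $a_i$ tends to zero locally uniformly off $P_i$. For $b,\eta>0$, the integral of $(b|w|^2+\epsilon)^{-1}dA$ over $\{|w|<\eta\}$ is asymptotic to $\pi|\log\epsilon|/b$. So $\nu_\epsilon$ converges weakly to a measure $\nu_0$ as in Proposition \ref{atomic}.

By the open mapping theorem, there is $M$ such that each $\psi$ has a $T_{\nu_0}$-preimage of norm at most $M\|\psi\|$. By Lemma \ref{cont}, $\|T_{\nu_\epsilon}-T_{\nu_0}\|<1/(2M)$ for small $\epsilon$. Successive approximation then gives each $\psi$ a $T_{\nu_\epsilon}$-preimage of norm at most $2M\|\psi\|$. If $T_{\nu_\epsilon}$ were injective, we would have
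\[
\|G\|\le2M\|T_{\nu_\epsilon}G\|=2M\|(T_{\nu_\epsilon}-T_{\nu_0})G\|<\|G\|.\qedhere
\]
\end{proof}

Fix such an $\epsilon$. For $\phi\in Q_r$, set
\[
\hat\sigma_1=e_1|dz|^2+2\re(\phi\,dz^2),\qquad\hat\sigma_2=e_2|dz|^2-2\re(\phi\,dz^2).
\]

\begin{lem}\label{curv}
If $\|\phi\|$ is small, then $\hat\sigma_i$ is a metric comparable to $\delta^s\rho|dz|^2$, and its curvature lies between $-C\delta^{-s}$ and $-C^{-1}\delta^{-s}$ for some $C>1$.
\end{lem}
\begin{proof}
Off $P_i$ we have
\[
\Delta_\rho\log(W_i+\epsilon)=\frac{W_i}{W_i+\epsilon}\Delta_\rho\log W_i+\frac{\epsilon W_i}{(W_i+\epsilon)^2}|\nabla\log W_i|_\rho^2\ge-D .
\]
The left side is smooth on $\Sigma$, so it is bounded and is at least $-D$ everywhere. The curvature of $e_i|dz|^2$ is
\[
-\tfrac12\,a_i\,\delta^{-s}\big(2-s+\Delta_\rho\log(W_i+\epsilon)\big),
\]
and $2-s-D>t>0$ by \eqref{D}. This proves the lemma for $\phi=0$.

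In general, near a point $z_0$ use the coordinate $\zeta=(z-z_0)/\delta(z_0)$ with $|\zeta|<\frac18$, and divide the metric by $\delta(z_0)^s$. The conformal part is then bounded below, and bounded in $C^2$, uniformly in $z_0$. By the Cauchy estimates, the remaining part has $C^2$ norm $O(\|\phi\|\,\delta(z_0)^t)$. So both bounds persist for small $\|\phi\|$.
\end{proof}

\subsection{Matching the boundary values}
It remains to choose $\phi\ne0$ so that uniformizing maps for $\hat\sigma_1$ and $\hat\sigma_2$ agree on $\partial\D$.

Given a Beltrami coefficient $\mu$ on $\D$ with $\|\mu\|_\infty<1$, extend it by zero, and let $w^\mu(z)=z+O(1/z)$ be the corresponding quasiconformal map of $\C$. With $\mathcal S$ the Schwarzian derivative, the Bers map is $\mathcal B(\mu)(z)=z^{-4}(\mathcal Sw^\mu)(1/z)$, for $z\in\D$. We use two classical facts \cite[Chapter 6]{Hu}. First, $\mathcal B(\mu_1)=\mathcal B(\mu_2)$ if and only if the quasiconformal self-maps of $\D$ that have coefficients $\mu_1,\mu_2$ and fix $1,i,-1$ agree on $\partial\D$. Second, $\mathcal B(\mu)(z)$ is holomorphic in $\mu$, and
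\begin{equation}\label{dB}
d\mathcal B_0(\mu)(z)=-\frac6\pi\int_\D\frac{\mu(w)}{(1-wz)^4}\,dA(w).
\end{equation}

Let $M_t$ be the Banach space of $\mu$ with finite norm $\|\delta^{-t}\mu\|_\infty$. The next lemma is known (see \cite{Mat}), and the estimate in its proof goes back to \cite{AZ,Cui}. We include the short argument.

\begin{lem}\label{bers}
$\mathcal B$ is a holomorphic map from the ball of radius $\frac12$ in $M_t$ to $Q_t$.
\end{lem}
\begin{proof}
We have $\mathcal B(\mu)(0)=-\frac6\pi\int_\D w^\mu_{\bar z}\,dA$. Since the Beurling transform is an isometry of $L^2(\C)$ and $\|\mu\|_\infty\le\frac12$, we have $\|w^\mu_{\bar z}\|_{2}\le2\|\mu\|_{2}$. This proves
\[
\delta(z)^2|\mathcal B(\mu)(z)|^2\le C\int_\D\frac{|\mu(w)|^2}{|1-wz|^4}\,dA(w)
\]
at $z=0$, and M\"obius invariance gives it for all $z$. By \eqref{FR}, the right side is at most $C'\delta(z)^{2t-2}$. So $\mathcal B$ maps the ball to a bounded subset of $Q_t$. Its point evaluations are holomorphic and determine the norm of $Q_t$, so $\mathcal B$ is holomorphic.
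\end{proof}

\begin{proof}[Proof of Theorem C]
By \eqref{pull}, the Beltrami coefficients of $\hat\sigma_1$ and $\hat\sigma_2$ are
\[
\mu_1(\phi)=\kappa(\bar\phi/e_1),\qquad\mu_2(\phi)=\kappa(-\bar\phi/e_2),\qquad
\kappa(x)=\frac{2x}{1+\sqrt{1-4|x|^2}} .
\]
The maps $\phi\mapsto\bar\phi/e_i$ are bounded and real-linear from $Q_r$ to $M_t$. The norm of $M_t$ is submultiplicative, and $\kappa(x)=x+O(|x|^3)$ is a convergent power series in $x$ and $\bar x$. By Lemma \ref{bers},
\[
\Phi(\phi)=\mathcal B(\mu_1(\phi))-\mathcal B(\mu_2(\phi))
\]
is therefore a $C^1$ map of real Banach spaces from a neighborhood of $0$ in $Q_r$ to $Q_t$, with $\Phi(0)=0$. By \eqref{dB},
\[
d\Phi_0(\phi)(z)=-\frac6\pi\int_\D\frac{\overline{\phi(w)}}{(1-wz)^4}\Big(\frac1{e_1}+\frac1{e_2}\Big)dA(w)
=-\frac3{8\pi}\,\overline{T_{\nu_\epsilon}\phi(\bar z)} .
\]
By Lemma \ref{onto}, $d\Phi_0$ is onto and has a non-zero kernel vector $\phi_0$.

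Lyusternik's theorem \cite[\S0.2]{IT} states that where a $C^1$ map of Banach spaces has surjective derivative, every vector in the kernel of the derivative is tangent to the level set. So $\Phi$ has zeros of the form $\eta\phi_0+o(\eta)$ as $\eta\to0$. Fix a zero $\phi\ne0$ small enough for Lemma \ref{curv}.

Let $h_i$ be the quasiconformal self-map of $\D$ with coefficient $\mu_i(\phi)$, normalized as above. It is a diffeomorphism because $\mu_i(\phi)$ is smooth, and $h_1=h_2$ on $\partial\D$ because $\Phi(\phi)=0$. The metrics $\sigma_i=(h_i)_*\hat\sigma_i$ are conformal. By Lemma \ref{curv} they are negatively curved. If $p,q>2$, then $s=0$, and they are complete with pinched negative curvature.

The maps $h_i:\D\to(\D,\sigma_i)$ have the holomorphic Hopf differentials $\phi$ and $-\phi$. Hence $f=h_2\circ h_1^{-1}$ is a quasiconformal minimal diffeomorphism whose boundary map is the identity. We have $|\phi|/\rho=O(\delta^r)$ and $\mu_{h_i}^*=O(\delta^t)$, with $rp>1$ and $tq>1$. So $f$ has type $(p,q)$, by Lemma \ref{group} if $q<\infty$ and trivially if $q=\infty$.

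The identity $(\D,\sigma_1)\to(\D,\sigma_2)$ is conformal. It is therefore also a minimal diffeomorphism of type $(p,q)$, with zero Hopf differential. Since $\phi\ne0$, it differs from $f$.
\end{proof}

\end{document}
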